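\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cX{\mathcal X}
\def\im{\mathrm i}
\def\eps{\varepsilon}
\DeclareMathOperator{\pr}{pr}

\title{The conservation laws of Kirchhoff equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Kirchhoff equation, conservation laws, non-integrability.}

\begin{abstract}
For every continuous $m>0$ we classify the conservation laws of
$$u_{tt}-m\Big(\int_{\R^n}|\nabla u|^2dx\Big)\Delta u=0$$
which are continuous functions of finitely many translation invariant quadratic forms. Laws independent of the energy and the momenta occur only where $m(s)=(as+b)^{-2}$, as conjectured by Boiti and Manfrin, and in that case an explicit list generates all of them. When $m$ is analytic and not of this form, we also show that every conservation law which is analytic at the origin of a Sobolev space depends only on the energy and the angular momenta.
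\end{abstract}

\maketitle

\section{Introduction and results}

This paper is concerned with the real solutions of the Kirchhoff equation
\begin{equation}\label{K}
u_{tt}-m(s)\,\Delta u=0,\qquad s=\|\nabla u\|^2=\int_{\R^n}|\nabla u|^2dx,
\end{equation}
where $n\ge1$ and $m$ is a positive continuous function on an open interval $\cJ\subset(0,\infty)$. We set $q=m^{-1/2}$. A dot denotes a derivative in $t$, and a prime a derivative in $s$.

Write $U=(u,v)$ for $(u,u_t)$, let $\lambda=|\xi|^2$, and put
$$
X=|\hat u|^2,\qquad Y=\Re(\overline{\hat u}\,\hat v),\qquad Z=|\hat v|^2,\qquad
X[r]=\int_{\R^n}rX\,d\xi,\qquad X_j=X[\lambda^j],
$$
with the same notation for $Y$ and $Z$. Thus $X_j=\|\nabla^ju\|^2$, $Z_j=\|\nabla^ju_t\|^2$ and $s=X_1$. Every equation \eqref{K} conserves the \emph{energy} and the \emph{momenta}
$$
I_1=Z_0+M(s)\quad(M'=m),\qquad\qquad \int_{\R^n}p(\xi)\,\Im(\overline{\hat u}\,\hat v)\,d\xi\quad(p\text{ real and odd}).
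$$

Much more is conserved by the Kirchhoff-Pokhozhaev equation, that is, when
\begin{equation}\label{KP}
q(s)=as+b .
\end{equation}
Pokhozhaev \cite{P} found a law of second order. Boiti and Manfrin found one of third order \cite{BM1}, and then proved \cite[Theorem 1.3]{BM} that for each $k\ge3$ there is a law
\begin{equation}\label{BMlaw}
qZ_{k-1}+\frac{X_k}q-\dot q\,Y_{k-1}+J_k ,
\end{equation}
with $J_k$ a polynomial functional of lower order. Campos, Killip and Vi\c san \cite{CKV}, and Bambusi, Haus, Marrocco and Procesi \cite{BHMP1}, obtained the explicit laws
\begin{equation}\label{Ik}
I_k=qZ_{k-1}+\frac{X_k}q+a\sum_{j=1}^{k-2}X_{j+1}Z_{k-1-j}-a\sum_{j=1}^{k-1}Y_jY_{k-j}\qquad(k\ge2),
\end{equation}
proved that they are in involution, and summed them into a generating function. For $a\neq0$ and $\zeta\in\C\setminus[0,\infty)$ it reads
\begin{equation}\label{gen}
\cI(\zeta)=K_\zeta\Big(Z[r_\zeta]+\frac1{aq}\Big)-a\zeta\,Y[r_\zeta]^2,\qquad
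r_\zeta=\frac\lambda{\zeta-\lambda},\qquad K_\zeta=b+a\zeta X[r_\zeta].
\end{equation}
In \cite{BHMP2} it is identified with the perturbation determinant of a Lax operator. When $b=0$ the potential $M=-1/(aq)$ is homogeneous of degree $-2$ in $u$, and one also has Jacobi's classical integral $I_0=X_0I_1-Y_0^2$.

These are existence results, and they leave two questions open. The first is whether other functions $m$ have laws of higher order. Pokhozhaev showed that a law of second order forces \eqref{KP} (see \cite[\S1]{BM}), and Boiti and Manfrin conjectured there that the same holds for every order. For $m=1+s$, some evidence comes from the non-integrable terms in the normal form of Baldi and Haus \cite{BH}. The second question is whether, in the case \eqref{KP}, the laws above are all there are. We answer both, for the following class of functionals on $\cX=\{U\in H^\infty\times H^\infty:\ s\in\cJ\}$.

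\begin{Def}\label{ft}
By a \emph{form} we mean a functional
\begin{equation}\label{form}
Q=X[f]+2Y[g]+Z[h]+\int_{\R^n}p\,\Im(\overline{\hat u}\,\hat v)\,d\xi ,
\end{equation}
where the symbols $f,g,h$ (even) and $p$ (odd) are real measurable functions of $\xi$, bounded by a power of $1+|\xi|$. A functional on $\cX$ is of \emph{finite type} if it equals $\Phi(Q_1,\dots,Q_N)$, where the $Q_i$ are forms and $\Phi$ is continuous on their joint range. A \emph{conservation law} is a functional which is constant along all solutions of \eqref{K} with Fourier support in a compact subset of $\R^n\setminus\{0\}$.
\end{Def}

\begin{Rem}\rm
The forms \eqref{form} are the translation invariant continuous quadratic forms on $H^\infty\times H^\infty$. Fractional Sobolev norms and resolvents are therefore allowed. The functionals of order $\le k$ of \cite[Definition 1.1]{BM} are the polynomials in
\begin{equation}\label{vars}
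q^{-1},\quad X_1,\dots,X_k,\quad Y_1,\dots,Y_{k-1},\quad Z_1,\dots,Z_{k-1},
\end{equation}
so they are of finite type.
\end{Rem}

Our main theorem requires no differentiability of $m$ or of $\Phi$.

\begin{Th}\label{T1}
Let $F$ be a conservation law of finite type for \eqref{K}.

\smallskip\noindent
$i)$ Suppose that $q$ is not affine in any neighbourhood of $s_0\in\cJ$. Then, on the level $\{s=s_0\}$, $F$ is a function of the energy and of finitely many momenta. No momenta are needed if $p=0$ in all the $Q_i$.

\smallskip\noindent
$ii)$ Suppose that \eqref{KP} holds on $\cJ$, with $a\ne0$. Then, near each point of a dense open subset of $\cX$, $F$ is a continuous function of finitely many of the following: the momenta, the $I_k$ with $k\ge1$, the real and imaginary parts of the $\partial_\zeta^j\cI(\zeta)$, and, if $b=0$, $I_0$. If $a=0$, the same holds with finitely many conserved forms.
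\end{Th}

In particular the conjecture of \cite{BM} is true, and the laws \eqref{BMlaw} are essentially unique:

\begin{Cor}\label{C1}
Let $k\ge2$. Equation \eqref{K} has a conservation law
$$\Phi(X_0,\dots,X_k,\,Y_0,\dots,Y_{k-1},\,Z_0,\dots,Z_{k-1}),\qquad\Phi\text{ continuous},$$
which on no level $\{s=s_0\}$ is a function of the energy, if and only if $m(s)=(as+b)^{-2}$ on $\cJ$ for some $a,b\in\R$.
\end{Cor}

\begin{Cor}\label{C2}
Assume \eqref{KP} with $a\ne0$, and let $k\ge2$. The conservation laws which are polynomials in \eqref{vars} are exactly the polynomials in $I_2,\dots,I_k$. Hence $J_k$ in \eqref{BMlaw} is unique up to a polynomial in $I_2,\dots,I_{k-1}$.
\end{Cor}

Near the origin we can also drop all assumptions on the structure of $F$. Further symmetries then come into play. Fix $R>1$ and $L\ge0$, let $E$ be the span of the real spherical harmonics of degree $\le L$, and let $\Omega=(1/R,R)$. The formula
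$$\hat u(\omega\theta)=\omega^{(1-n)/2}\sum_{l\le L}\im^l\,u_l(\omega)(\theta)\qquad(\omega\in\Omega,\ |\theta|=1),$$
where $u_l$ is the component of degree $l$, identifies $L^2(\Omega;E)$ with a space of real functions on which $-\Delta$ acts as $\omega^2$. We call the corresponding space of pairs $(u,v)$ a \emph{sector}. Sectors are invariant under \eqref{K} and their union is dense. On each of them, for every $m$, the \emph{angular momentum} $\ell=u(\omega)\wedge v(\omega)\in L^1(\Omega;\Lambda^2E)$ is conserved.

\begin{Th}\label{T2}
Let $m$ be positive and $C^\infty$ near $0$, with $q^{(j)}(0)\ne0$ for some $j\ge2$, and take $M(0)=0$. Let $F$ be a conservation law of class $C^\infty$ near the origin of $H^k\times H^{k-1}$, $k\ge1$. Then on every sector the Taylor series of $F$ has the form $\sum_{i,j\ge0}I_1^{\,i}\,P_{ij}(\ell)$, with $P_{ij}$ a continuous homogeneous polynomial of degree $j$.

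If $m$ and $F$ are real analytic, then $dF\wedge dI_1$ vanishes on $\ker d\ell$ near the origin of each sector, and on small radial data $F$ is a function of $I_1$ alone.
\end{Th}

Both theorems apply to Kirchhoff's original equation $m=1+s$. We add three comments on their scope. Part $i)$ has to be stated level by level: if \eqref{KP} holds for small $s$ only, then $I_2$ multiplied by a cut-off to low energies is still conserved. No local result can hold for arbitrary $F$ near a point where $\dot s\ne0$, since a function on a level can be extended along the flow. Finally, in the case \eqref{KP} we prove completeness only among laws of finite type.

Boiti and Manfrin build their laws from a time dependent quadratic form with polynomial symbols. We go in the opposite direction. In Section~\ref{S2} we attach such a form to any conservation law, and in Section~\ref{S3} we show that its symbols are rational in $\lambda$. This uses a fact familiar from finite-gap theory \cite{N}: if the equation for squared eigenfunctions has a polynomial solution, the potential satisfies an ordinary differential equation. Sections~\ref{S4} and \ref{S5} complete the proof of Theorem~\ref{T1}. Theorem~\ref{T2} is proved in Section~\ref{S6}. Its last step is Poincar\'e's small divisor argument, in the form used for wave systems by Zakharov and Schulman \cite{ZS}.

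\section{A quadratic form attached to a conservation law}\label{S2}

Let $\cB=\cB_R$ be the Hilbert space of the $U\in L^2\times L^2$ with Fourier support in $\{1/R\le|\xi|\le R\}$. On $\cB$, \eqref{K} is the ordinary differential equation $\dot U=A_{m(s)}U$, where $A_\mu U=(v,\mu\Delta u)$. For a form $Q$ put $(L_\mu Q)(U)=dQ(U)A_\mu U$. Then $L_\mu$ annihilates the momenta, and
\begin{equation}\label{L}
L_\mu X[r]=2Y[r],\qquad L_\mu Y[r]=Z[r]-\mu X[\lambda r],\qquad L_\mu Z[r]=-2\mu Y[\lambda r].
\end{equation}

Let $V$ be a finite dimensional space of forms, and let $\pi(U)\in V^*$ be evaluation at $U$. The level sets of $\pi$ in $\cB$ are called \emph{fibres}. A point $U$ is \emph{$V$-regular} if $dQ(U)\ne0$ for all $Q\in V\setminus\{0\}$, that is, if $\pi$ is a submersion at $U$. In Lemmas~\ref{reg} and \ref{var}, forms which agree on $\cB$ are identified.

\begin{Lemma}\label{reg}
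Let $V\subset V_1$ be finite dimensional and let $U_0\in\cB$ be $V$-regular. Then the $V$-fibre of $U_0$ contains $V_1$-regular points arbitrarily close to $U_0$.
\end{Lemma}

\begin{proof}
By induction we may take $V_1=V\oplus\R Q$. Near $U_0$ the fibre is a submanifold of finite codimension. If the claim fails, then $dQ(U)$ is a combination of differentials of elements of $V$ at all nearby points of the fibre, so $Q$ is locally constant on it. Subtracting an element of $V$, we may assume $dQ(U_0)=0$. Then $Q(U)-Q(U_0)=Q(U-U_0)$, so $Q$ vanishes on the tangent space of the fibre and has finite rank. But a matrix Fourier multiplier of finite rank is zero, because Lebesgue measure has no atoms. This is a contradiction.
\end{proof}

\begin{Lemma}\label{cone}
The set $\cC$ of the values of $\pi$ at the $V$-regular points of $\bigcup_R\cB_R$ is an open convex cone. Its closure contains $\pi(H^\infty\times H^\infty)$.
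\end{Lemma}

\begin{proof}
Clearly $\cC$ is an open cone, and regular points are dense by Lemma~\ref{reg} applied to $\{0\}\subset V$. Let $U_1,U_2$ be regular, let $0<\theta<1$, and let $(Q_i)$ be a basis of $V$. Lyapunov's convexity theorem states that, given finitely many integrable functions on a non-atomic measure space, there is a set on which each has $\theta$ times its total integral. We apply it to the Fourier densities of $Q_i(U_1)$, $Q_i(U_2)$ and $\langle\nabla Q_i(U_1),\nabla Q_j(U_1)\rangle$. These are even, so the set can be taken symmetric. Let $\hat U=\hat U_1$ on this set and $\hat U=\hat U_2$ elsewhere. Then $U$ is regular and $\pi(U)=\theta\pi(U_1)+(1-\theta)\pi(U_2)$.
\end{proof}

From now on $X_1\in V$. The next lemma says that finitely many forms of the data never determine the function $s(t)$. Given a smooth curve of initial data, we write $\delta$ for the derivative with respect to its parameter.

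\begin{Lemma}\label{var}
Let $U_0\in\cB$ be $V$-regular, let $m$ be $C^\infty$ near $s(U_0)$, let $V_1\supset V$ be finite dimensional and let $\nu_0\ge2$. There are a point $U_1$ of the fibre of $U_0$, as close to $U_0$ as we wish, an integer $\nu\ge\nu_0$, and a smooth curve of data through $U_1$ on which all forms of $V_1$ are constant, such that at $U_1$
\begin{equation}\label{ds}
\delta s(t)=t^\nu+O(t^{\nu+1}).
\end{equation}
\end{Lemma}

\begin{proof}
Along a solution $\partial_t^js=S_j(t)(U(t))$, where $S_0=X_1$ and $S_{j+1}=\dot S_j+L_mS_j$. Each $S_j$ is a combination of the $X_i,Y_i,Z_i$ whose coefficients are smooth functions of $s,\dots,\partial_t^{j-2}s$. Give $X_i,Y_i,Z_i$ the weights $2i$, $2i+1$, $2i+2$. The part of $S_j$ of highest weight is $L_m^jX_1$. It has weight $j+2$, and it is not zero because $L_m^2Y_i=-4mY_{i+1}$. So the $S_j(0)$ are linearly independent.

Let $\nu_1=\nu_0+\dim V_1$. By Lemma~\ref{reg}, choose $U_1$ regular for the span of $V_1$ and of the $X_i,Y_i,Z_i$ of weight $\le\nu_1+2$, and let $S_j^1$ be the form $S_j(0)$ for the datum $U_1$. By counting dimensions, for some $\nu\in[\nu_0,\nu_1]$ the form $S^1_\nu$ is not in the span of $V_1$ and $S^1_0,\dots,S^1_{\nu-1}$. Take a curve through $U_1$ on which this span is constant and $S^1_\nu$ has derivative $\nu!$. By induction on $j$ we get $\delta\partial_t^js(0)=0$ for $j<\nu$, and then $\delta\partial_t^\nu s(0)=\nu!$.
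\end{proof}

Now let $F=\Phi\circ\pi$ be a conservation law, and for $\sigma\in\cJ$ let $\Sigma_\sigma=\{y\in\cC:y(X_1)=\sigma\}$. Since $\Phi$ is only continuous, we work with subgradients.

\begin{Def}
A form $G_0\in V$ \emph{supports} $F$ at $y_0\in\Sigma_{s_0}$ if
$$\Phi(y)-\Phi(y_0)\ge(y-y_0)(G_0)+o(|y-y_0|)\qquad\text{as }y\to y_0\text{ in }\Sigma_{s_0}.$$
\end{Def}

Suppose that this holds and that $y_0(Y_1)\ne0$. Let $V'=V+L_0V+L_1V$, which contains every $L_\mu V$. Fix $R$ so large that $y_0$ is the value of $\pi$ at a regular point of $\cB$ and no non-zero element of $V'$ vanishes on $\cB$. By Lemma~\ref{reg} we may fix a $V'$-regular $U_0\in\cB$ with $\pi(U_0)=y_0$. We call \emph{admissible} the data in the $V$-fibre of $U_0$ which are sufficiently close to $U_0$.

\begin{Prop}\label{adj}
There is $T>0$ with the following property. Each admissible datum has a solution $U(t)$, $|t|<T$, with $\dot s\ne0$. Along it there are continuous functions $G(t)\in V$ and $\gamma(t)\in\R$ such that $G(t)$ supports $F$ at $\pi(U(t))$, the form $\widetilde G=G-\gamma X_1$ is $C^1$ in $t$, $\widetilde G(0)=G_0$, and the symbols of $G$ satisfy
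\begin{equation}\label{sys}
\dot h=-2g,\qquad\dot g=m\lambda h-f,\qquad\partial_t(f-\gamma\lambda)=2m\lambda g,
\end{equation}
\begin{equation}\label{con}
\int_{\R^n}(g\dot Y-\dot gY)\,d\xi=0 .
\end{equation}
If $m\in C^r$, then $U$ and $\widetilde G$ are $C^{r+1}$ in $t$. If $m\in C^\infty$, they are smooth in $t$ and in the datum.
\end{Prop}

\begin{proof}
We use $s$ as independent variable. Near $U_0$ consider
\begin{equation}\label{sig}
\frac{dU}{d\sigma}=\frac{A_{m(\sigma)}U}{2Y_1(U)} .
\end{equation}
The right hand side is continuous in $\sigma$ and smooth in $U$, so the propagator from $s_0$ to $\sigma$ is a local diffeomorphism. Since $X_1(U)-\sigma$ is constant, it maps the level $s_0$ to the level $\sigma$. The solutions starting on the level $s_0$ become solutions of \eqref{K} when $dt=d\sigma/(2Y_1)$, so they conserve $F$.

Transport the covector $dG_0(U(0))$ by this propagator. The result $\eta(t)$ solves
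\begin{equation}\label{eta}
\dot\eta+\eta\circ A_m=-2\gamma\,dY_1(U),\qquad\text{where}\quad\gamma:=-\frac{\eta(A_mU)}{2Y_1(U)},
\end{equation}
and it is a subgradient at $U(t)$ of the restriction of $F$ to the level $s(t)$. This level contains the fibre of $U(t)$, on which $F$ is constant. Hence $\eta(t)$ annihilates the tangent space of the fibre, and $\eta(t)=d\widetilde G(t)(U(t))$ for a unique $\widetilde G(t)\in V$, which is as regular as $\eta$ and $U$. Since $\pi$ has smooth local sections, $\widetilde G(t)$ supports $F$, and so does $G=\widetilde G+\gamma X_1$.

The definition of $\gamma$ says that $(L_mG)(U)=0$. Equation \eqref{eta} says that the differential of $\partial_t\widetilde G+L_mG\in V'$ vanishes at $U(t)$. This point is $V'$-regular if $T$ is small, so $\partial_t\widetilde G+L_mG=0$. By \eqref{L} these two identities are \eqref{con} and \eqref{sys}.
\end{proof}

Note that $G(t)$ depends on $G_0$ only modulo $X_1$, and that the construction can be restarted from any pair $(U(t_1),G(t_1))$.

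\section{The rational structure of $f,g,h$}\label{S3}

We first fix the space $V$. Start with the span of the forms $Q_i$ on which $F$ depends. Those symbols $f,g,h$ of its elements which are rational functions of $\lambda$ have a common denominator $\Pi\in\R[\lambda]$. Since symbols are locally bounded, we may take $\Pi$ without zeros in $[0,\infty)$. Choose $k\ge2$ such that the rational symbols $h$ are $O(\lambda^{k-1})$ at infinity. Now add to the space the momentum parts of the $Q_i$ and, for $r\in\Pi^{-1}\R[\lambda]$, the forms
$$X[r]\ \text{ with }r=O(\lambda^k),\qquad Y[r],\ Z[r]\ \text{ with }r=O(\lambda^{k-1}).$$
The resulting space is $V$. The properties of $\Pi$ and $k$ still hold for it.

We call $y_0\in\Sigma_{s_0}$ \emph{good} if $Y_0$, $Y_1$, and $Y[r_z]$ for each zero $z$ of $\Pi$, do not vanish at $y_0$. A form is \emph{trivial} if it is a combination of $X_1$, $Z_0$ and momenta. Up to the end of Proposition~\ref{rigid}, $G_0$ supports $F$ at a good point $y_0$, and we use the notation of Proposition~\ref{adj}, reducing $T$ when necessary.

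\begin{Lemma}\label{gap}
Suppose that for each admissible datum the system
\begin{equation}\label{hom}
\dot h=-2g,\qquad\dot g=m\lambda h-f,\qquad\dot f=2m\lambda g
\end{equation}
has a non-zero solution which is a polynomial in $\lambda$ with $C^1$ coefficients, and whose initial value is determined by the values of finitely many fixed forms at the datum. Then $m$ is constant near $s_0$.
\end{Lemma}

\begin{proof}
Let $h_d\lambda^d$ be the highest term of $h$ which is not identically zero. The coefficient of $\lambda^{d+1}$ in the second equation gives $f_{d+1}=mh_d$. The other two equations then give $\partial_t(f_{d+1}h_d)=0$. Therefore
\begin{equation}\label{top}
h_d=Cq\qquad\text{with a constant }C\ne0 .
\end{equation}
In particular $d$ is the degree of $h(0)$. Substituting $m=f_{d+1}/h_d$, we turn \eqref{hom} into a smooth autonomous system for the coefficients. So $m(s(t))$ is smooth in $t$ and is determined by the initial value. It follows that $s(t)$ is smooth and, as $\dot s\ne0$, that $m$ is smooth near $s_0$. Apply Lemma~\ref{var} with $V_1$ containing the given forms. Then $m'(s(t))\,\delta s(t)=0$, so $m'=0$ near $s_0$.
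\end{proof}

\begin{Lemma}\label{rat}
If $m$ is not constant near $s_0$, the symbols $f,g,h$ of $G(t)$ belong to $\Pi^{-1}\R[\lambda]$.
\end{Lemma}

\begin{proof}
The measurable functions of $\xi$, modulo null sets, form a vector space over the field $\R(\lambda)$. Let $\Lambda$ be an $\R(\lambda)$-linear functional on it with $\Lambda1=0$. By \eqref{sys}, $(\Lambda f,\Lambda g,\Lambda h)$ solves \eqref{hom}, with the same initial value for all admissible data. It ranges in a fixed finite dimensional real space, so we can clear denominators. By Lemma~\ref{gap} the initial value is zero, and hence so is the solution. As $\Lambda$ is arbitrary, $f,g,h\in\R(\lambda)$.
\end{proof}

In the rest of this section we assume that $m$ is not constant near $s_0$. For $r\in\Pi^{-1}\R[\lambda]$ we write
$$r=\sum_{j\ge1}r_j\lambda^j+r^\flat,\qquad r_0=r^\flat(\infty),\qquad r^*=\lambda(r^\flat-r_0),$$
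where $r^\flat$, and hence $r^*$, is bounded at infinity. The bounded parts of \eqref{sys} form a closed finite system which does not involve $\gamma$:
\begin{equation}\label{flat}
\dot h^\flat=-2g^\flat,\qquad\dot g^\flat=mh^*-f^\flat,\qquad\dot f^\flat=2mg^* .
\end{equation}
Let $d$ be the largest $j\ge1$ with $h_j\not\equiv0$, and let $d=0$ if there is none. If $d\ge1$ the proof of \eqref{top} applies to \eqref{sys}. Thus $d$, and $C$ when $d\ge1$, are the same for all admissible data. Setting
$$B=Y[f^\flat]+Z[g^\flat],\qquad D=g_0s+D^*,\qquad D^*=X[g^*]+Y[h^*],$$
we can write \eqref{con} as
\begin{equation}\label{con2}
\frac14\sum_{j=1}^d\big(\ddot h_j\dot X_j-\dot h_j\ddot X_j\big)+B-mD=0 .
\end{equation}

When $m$ is smooth we also use the operators
$$N_\mu=4\mu\,\partial_t+2\dot\mu,\qquad P_\lambda=\partial_t^3+\lambda N_m .$$
Note that $N_m\phi=4q^{-1}\partial_t(\phi/q)$. Equations \eqref{K} and \eqref{sys} give, whether or not $h$ is rational,
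\begin{equation}\label{third}
P_\lambda X=0,\qquad P_\lambda h=2\lambda\dot\gamma .
\end{equation}

\begin{Lemma}\label{small}
If $m$ is smooth, then for the variation of Lemma~\ref{var}
$$\delta(B-mD)=O(t^\nu),\qquad\delta g_0=O(t^{\nu+1}),\qquad\delta D^*=O(t^{\nu+1}).$$
\end{Lemma}

\begin{proof}
All the variations below vanish at $t=0$. Since $\delta m=O(t^\nu)$, \eqref{flat} shows that the variations of $f^\flat,g^\flat,h^\flat$ are $O(t^{\nu+1})$. As $r$ ranges over the bounded elements of $\Pi^{-1}\R[\lambda]$, we have the finite system
$$\dot X[r]=2Y[r],\qquad\dot Y[r]=Z[r]-m(r_0s+X[r^*]),\qquad\dot Z[r]=-m(r_0\dot s+2Y[r^*]).$$
Its variation has forcing terms $O(t^{\nu-1})$, so $\delta X[r]$, $\delta Y[r]$, $\delta Z[r]$ are $O(t^\nu)$. The first two equations improve this to $O(t^{\nu+1})$ for $\delta X[r]$ and $\delta Y[r]$.
\end{proof}

\begin{Prop}\label{dpos}
If $d\ge1$, then $q$ is affine near $s_0$.
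\end{Prop}

\begin{proof}
If $m\in C^r$ with $r\ge0$, then $s(t)$ and $q(s(t))=h_d/C$ are $C^{r+1}$, so $m\in C^{r+1}$. Hence $m$ is smooth near $s_0$. Let $a=q'(s_0)$ and
$$\chi_1=q-q(s_0)-a(s-s_0),\qquad\chi_j=C^{-1}h_{d+1-j}-aX_j\quad(2\le j\le d).$$
By \eqref{third}, both $\phi_j=X_j$ and $\phi_j=\chi_j$ satisfy
\begin{equation}\label{rec}
\partial_t(\phi_{j+1}/q)=-\tfrac14\,q\,\partial_t^3\phi_j\qquad(1\le j<d),
\end{equation}
which is the recursion of \cite[\S3]{BM}. The sum of the terms $\ddot X_{d+1-j}\dot X_j-\dot X_{d+1-j}\ddot X_j$ vanishes by symmetry. So \eqref{con2} becomes
\begin{equation}\label{con3}
\Theta:=\sum_{j=1}^d\big(\ddot\chi_{d+1-j}\dot X_j-\dot\chi_{d+1-j}\ddot X_j\big)=-\frac4C\,(B-mD).
\end{equation}

Apply Lemma~\ref{var} with $V_1=V$ and $\nu_0=2d+2$. Put $c=q''(s_0)\dot s(0)$ and $\kappa=-q(s_0)^2/4$. Then
$$\dot\chi_1=c\,\dot s(0)\,t+O(t^2),\qquad\delta\chi_1=(q'(s)-a)\,\delta s=c\,t^{\nu+1}+O(t^{\nu+2}).$$
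Suppose that $\delta\phi_j=\alpha t^\mu+O(t^{\mu+1})$ with $3\le\mu\le\nu+1$. Since $\delta\phi_{j+1}(0)=0$ and $\delta q=O(t^\nu)$, \eqref{rec} gives $\delta\phi_{j+1}=\kappa\alpha\,\partial_t^2t^\mu+O(t^{\mu-1})$. Therefore
$$\delta X_j=\kappa^{j-1}\partial_t^{2j-2}t^\nu+O(t^{\nu+3-2j}),\qquad
\delta\chi_j=\kappa^{j-1}c\,\partial_t^{2j-2}t^{\nu+1}+O(t^{\nu+4-2j}).$$
These are Taylor expansions of smooth functions, so they may be differentiated. Modulo $O(t^{\nu+2-2d})$ we obtain
\begin{align*}
\delta\Theta&\equiv\dot X_1\,\delta\ddot\chi_d-\dot\chi_1\,\delta\ddot X_d+\ddot\chi_1\,\delta\dot X_d\\
&\equiv\kappa^{d-1}c\,\dot s(0)\big(\partial_t^{2d}t^{\nu+1}-t\,\partial_t^{2d}t^\nu+\partial_t^{2d-1}t^\nu\big)
=(2d+1)\,\kappa^{d-1}q''(s_0)\,\dot s(0)^2\,\partial_t^{2d-1}t^\nu .
\end{align*}
But $\delta\Theta=O(t^\nu)$ by \eqref{con3} and Lemma~\ref{small}. Hence $q''(s_0)=0$. Restarting at other times, we get $q''=0$ near $s_0$.
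\end{proof}

Now let $d=0$, so that $g=g^\flat$, $f=f^\flat+mh_0\lambda$ and $B=mD$. From \eqref{L} and \eqref{flat},
\begin{equation}\label{BD}
\dot B=m\big(Z[h^*]-X[\lambda f^\flat]-g_0\dot s\big),\qquad\dot D=Z[h^*]-X[\lambda f^\flat]+g_0\dot s .
\end{equation}
Where $m$ is $C^1$ we deduce $m'D=-2mg_0$, that is,
\begin{equation}\label{qD}
q'(s)\,(g_0s+D^*)=q(s)\,g_0 .
\end{equation}

\begin{Prop}\label{dzero}
Let $d=0$. If $D(t_1)\ne0$, then $q$ is affine near $s(t_1)$. If $G_0$ is not trivial, then $q$ is affine near $s(t)$ for a dense set of $t\in(-T,T)$.
\end{Prop}

\begin{proof}
Suppose $D(0)\ne0$. The identity $m=B/D$ shows that $m\in C^r$ implies $m\in C^{r+1}$, so $m$ is smooth near $s_0$. By Lemmas~\ref{var} and \ref{small}, the variation of \eqref{qD} is $q''(s_0)D(0)\,t^\nu=O(t^{\nu+1})$. Thus $q''(s_0)=0$. The first claim follows by restarting at the times near $t_1$.

The form $G(t)$ is trivial exactly when $f^\flat=g^\flat=0$ and $h^\flat$ does not depend on $\lambda$. Such a triple is a stationary solution of \eqref{flat}. So if $G_0$ is not trivial, no $G(t)$ is. Suppose that $q$ is affine on no subinterval of some neighbourhood of $s(t_1)$, and restart at $t_1$. By the first claim $D\equiv0$, and hence $B\equiv0$, for all admissible data and small times. By \eqref{BD}, $g_0\equiv0$, so $h_0$ is constant. Then $\Pi\cdot(f^\flat,g,h-h_0)$ is a non-zero polynomial solution of \eqref{hom}. By Lemma~\ref{gap}, $m$ is constant near $s(t_1)$, a contradiction.
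\end{proof}

\section{The case of an affine $q$}\label{S4}

In this section $q=as+b$ near $s_0$. For completeness we first check the laws of the Introduction when $a\ne0$. We have
\begin{equation}\label{res}
P_\zeta=P_\lambda+(\zeta-\lambda)N_m,\qquad K_\zeta=q+aX[\lambda r_\zeta].
\end{equation}
The first identity, with \eqref{gen} and \eqref{third}, gives $P_\zeta K_\zeta=\zeta N_mq=0$. Hence $\frac12K_\zeta\ddot K_\zeta-\frac14\dot K_\zeta^2+\zeta mK_\zeta^2$ is constant. This quantity equals $a\zeta\,\cI(\zeta)$, because
$$\dot K_\zeta=2a\zeta Y[r_\zeta],\qquad\ddot K_\zeta=2a\zeta Z[r_\zeta]-2\zeta m(K_\zeta-q).$$
On $\cB$, for large $\zeta$, one has $\cI(\zeta)=1/a+\sum_{j\ge2}I_j\zeta^{1-j}$, so the $I_j$ are conserved. If $b=0$, then $\dot X_0=2Y_0$ and $\dot Y_0=I_1$, so $I_0$ is conserved.

We return to $G(t)$. Write $[\phi,\psi]=\phi\dot\psi-\dot\phi\psi$ and $\theta=\int\lambda\,[h,X]\,d\xi$. Condition \eqref{con} reads $\int(\ddot h\dot X-\dot h\ddot X)\,d\xi=0$. Differentiating it and using \eqref{third}, we find $\dot\gamma\dot s=\dot m\theta$, that is,
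\begin{equation}\label{gam}
\dot\gamma=-2aq^{-3}\theta .
\end{equation}

\begin{Lemma}\label{lin}
If $a=0$, then $\dot h=0$ and $L_mG=0$.
\end{Lemma}

\begin{proof}
Here $\partial_t^3h=-4m\lambda\dot h$. So the finite dimensional span of the functions $\dot h(t)$ is invariant under multiplication by $\lambda$. This operator has no eigenfunctions, so $\dot h=0$. By \eqref{sys}, $g=0$ and $f=m\lambda h$.
\end{proof}

Suppose that $f,g,h$ are rational and that $z$ is a pole of one of them. Let $l$ be the highest order of this pole, and let $f_z,g_z,h_z$ be the coefficients of $(\lambda-z)^{-l}$. For any $m$, they form a non-zero solution of \eqref{hom} with $\lambda=z$.

\begin{Lemma}\label{pole}
If $d=0$, then $h_z$ is a constant multiple of $K_z=b+azX[r_z]$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lin} we may assume $a\ne0$. Define
$$W_\zeta=a\zeta\int r_\zeta\,[h,X]\,d\xi,\qquad R_\zeta=[h(\zeta),K_\zeta]-W_\zeta .$$
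Then $\Pi(\zeta)R_\zeta$ is a polynomial in $\zeta$, because
$$R_\zeta=-b\,\dot h(\zeta)+a\zeta\int\lambda\Big[\frac{h(\zeta)-h(\lambda)}{\zeta-\lambda},X\Big]d\xi .$$
Direct differentiation gives the identity
$$P_\lambda[\phi,\psi]=2\dot\phi\,P_\lambda\psi+\phi\,\partial_tP_\lambda\psi-2\dot\psi\,P_\lambda\phi-\psi\,\partial_tP_\lambda\phi .$$
With \eqref{third} it yields $P_\lambda[h,X]=-\lambda N_{\dot\gamma}X$ and $P_\zeta[h(\zeta),K_\zeta]=-\zeta N_{\dot\gamma}K_\zeta$. By \eqref{res},
$$P_\zeta W_\zeta=a\zeta N_m\theta-\zeta N_{\dot\gamma}(K_\zeta-q),\qquad\text{so}\qquad
P_\zeta R_\zeta=-\zeta\,(N_{\dot\gamma}q+aN_m\theta).$$
By \eqref{gam}, $N_{\dot\gamma}q=4aq^{-3}\dot q\theta-4aq^{-2}\dot\theta=-aN_m\theta$. Hence $P_\zeta R_\zeta=0$.

This equation is equivalent to \eqref{hom}, with $\zeta$ in place of $\lambda$. By \eqref{flat} and \eqref{L}, the Cauchy data of $R_\zeta$ are continuous functions of finitely many forms of the datum. Since $m$ is not constant, Lemma~\ref{gap} shows that they vanish at $U_0$. Thus $[h(\zeta),K_\zeta]=W_\zeta$, which is holomorphic at $z$. It follows that $[h_z,K_z]=0$. Both functions solve $P_z\phi=0$, and $\dot K_z\ne0$ at a good point. So they are proportional.
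\end{proof}

Let $a\ne0$, and consider the following \emph{list} of functions of $y=\pi(U)$:
\begin{itemize}
\item $I_1,\dots,I_k$, together with $I_0$ if $b=0$;
\item a basis of the momenta in $V$;
\item the real and, if $z\notin\R$, the imaginary part of $\partial_\zeta^{l-1}\cI(z)$, where $z$ is a zero of $\Pi$ with $\Im z\ge0$ and of multiplicity at least $l\ge1$.
\end{itemize}
Their differentials at a point of $V^*$ are elements of $V$.

\begin{Prop}\label{span}
Modulo $X_1$, the differentials of the list at a good point are linearly independent, and $G_0$ is a linear combination of them.
\end{Prop}

\begin{proof}
For $j\ge2$, $dI_j$ has polynomial symbols, and its $h$ has leading term $q\lambda^{j-1}$. The form $d\cI(\zeta)$ has $h=K_\zeta r_\zeta$ and $g=-\frac12\dot K_\zeta r_\zeta$. So for $\partial_\zeta^{l-1}\cI(z)$ these two symbols are bounded at infinity and have a single pole, at $z$, and their coefficients of $(\lambda-z)^{-l}$ are non-zero constant multiples of $K_z$ and $\dot K_z$. The form $dI_0$ has $h=X_0$ and $g=-Y_0$, and $dI_1=Z_0+mX_1$. Independence follows by looking in turn at the growth of $h$, the poles of $g$, the constant term of $g$, and the constant term of $h$.

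If we subtract from $F$ a combination $I$ of the list, then $G(t)$ is replaced, modulo $X_1$, by $G(t)-dI(\pi(U(t)))$. By \eqref{top} we can in this way lower $d$ until $d=0$. By Lemma~\ref{pole} we can then lower the order of each pole, together with that of its conjugate, until no pole is left.

At this point $h=h_0$, $g=g_0$, $f^\flat=-\dot g_0$ and $D^*=0$, so \eqref{qD} gives $bg_0=0$. If $b=0$, then \eqref{con} says that $g_0/Y_0$ is constant, and we make $g_0\equiv0$ by subtracting a multiple of $I_0$. In both cases the remaining form is trivial.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S5}

We go back to an arbitrary continuous $m$.

\begin{Prop}\label{rigid}
If $G_0$ is not trivial, then $q$ is affine near $s_0$.
\end{Prop}

\begin{proof}
We may assume that $m$ is not constant near $s_0$ and, by Proposition~\ref{dpos}, that $d=0$. If the symbols have no poles, then $g_0/Y_0$ is constant by \eqref{con}. It is not zero, since $G_0$ is not trivial. Hence $D=g_0s\ne0$, and Proposition~\ref{dzero} applies.

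Let then $z$ be a pole. The function $\beta=-g_z/Y[r_z]=\dot h_z/\dot X[r_z]$ is of class $C^1$. By Proposition~\ref{dzero} and Lemma~\ref{pole} it is locally constant on a dense open set, so it is constant. Thus $h_z=\alpha+\beta X[r_z]$ with constants $(\alpha,\beta)\ne(0,0)$. Put $\psi=\alpha z+\beta s$. Since $\lambda r_z=zr_z-\lambda$, the last two equations of \eqref{hom} become
$$f_z-\beta Z[r_z]=m\psi,\qquad\partial_t\big(f_z-\beta Z[r_z]\big)=-m\dot\psi .$$
Therefore $\partial_t(m\psi\cdot\psi)=0$. So $m\psi^2$ is a non-zero constant, and $q$ is a constant multiple of $\psi$.
\end{proof}

To pass from subgradients to $\Phi$ we use a standard fact from the theory of viscosity solutions.

\begin{Lemma}\label{visc}
Let $\Psi(\alpha,\beta)$ be continuous on an open box of $\R\times\R^j$. Suppose that $\partial_\alpha\varphi=0$ at each local minimum of $\Psi-\varphi$, for every $\varphi\in C^1$. Then $\Psi$ does not depend on $\alpha$.
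\end{Lemma}

\begin{proof}
Otherwise, after a reflection, there are $\alpha_0<\alpha_1<\alpha_2$ and $\beta_0$ with $\Psi(\alpha_1,\beta_0)<\Psi(\alpha_0,\beta_0)$. Choose $\psi(\alpha)$ with positive derivative such that $\Psi(\cdot,\beta_0)+\psi$ is smaller at $\alpha_1$ than at $\alpha_0$ and $\alpha_2$. For small $\eps>0$, the function $\Psi+\psi+|\beta-\beta_0|^2/\eps$ has a local minimum, which contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
$i)$ By Proposition~\ref{rigid}, all supporting forms at good points of $\Sigma_{s_0}$ are trivial. By Lemma~\ref{visc}, near a good point $\Phi$ is invariant under the translations of $\Sigma_{s_0}$ which preserve $Z_0$ and the momenta in $V$. The points which are not good lie in finitely many hyperplanes of the convex set $\Sigma_{s_0}$. After an arbitrarily small translation, any segment meets them in a finite set. By continuity, $\Phi$ takes equal values at any two points of $\Sigma_{s_0}$ with the same $Z_0$ and momenta.

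Let now $U_1,U_2\in\cX$ lie on the level $s_0$, with the same energy and the same values of the momenta in $V$. Fix $y\in\Sigma_{s_0}$. By Lemma~\ref{cone}, the two points $(1-\eps)\pi(U_i)+\eps y$ belong to $\Sigma_{s_0}$ for $0<\eps<1$, so $\Phi$ has the same value at both. Letting $\eps\to0$ gives $F(U_1)=F(U_2)$.

$ii)$ Let $a\ne0$ and let $y_0\in\Sigma_{s_0}$ be good. By Proposition~\ref{span}, the list is part of a coordinate system of $\Sigma_{s_0}$ near $y_0$, and by Lemma~\ref{visc}, $\Phi$ does not depend on the other coordinates. So, near $U_0$ on the level $s_0$, $F$ is a continuous function of the list. Both sides are conserved, so by \eqref{sig} this identity holds in a neighbourhood of $U_0$ in $\cB$. As $\pi$ is a submersion, it holds for $\Phi$ in a neighbourhood of $y_0$ in $V^*$. Finally, the $U\in\cX$ with $\pi(U)$ good form a dense open set, by Lemma~\ref{reg}.

If $a=0$ we argue in the same way, using Lemma~\ref{lin} and taking as list a basis of the conserved forms in $V$.
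\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
If such a law exists, then by part $i)$ the function $q$ is affine near every point of $\cJ$, hence on $\cJ$. For the converse, take \eqref{Ik}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Solve \eqref{Ik} successively for $X_2,\dots,X_k$. Then the law $F$ becomes a polynomial in $q^{\pm1}$, in $I_2,\dots,I_k$, and in $Y_j,Z_j$ for $1\le j<k$. Here $\Pi=1$, and $s$, $I_2,\dots,I_k$ and these $Y_j,Z_j$, together with $I_1,X_0,Y_0$, are coordinates on $\{y\in V^*:y(X_1)\in\cJ\}$. By the proof of part $ii)$, on some open set $F$ is a function of $I_1,\dots,I_k$ and $X_0I_1-Y_0^2$. So the polynomial does not depend on $q$, $Y_j$ or $Z_j$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S6}

We rescale time so that $m(0)=1$. Let $N\ge3$ be the least integer with $q^{(N-1)}(0)\ne0$. We fix a sector, and we may assume that $R^2>2N$. In the variable $w=\omega u+\im v\in L^2(\Omega;E_\C)$, equation \eqref{K} reads
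\begin{equation}\label{w}
\dot w=-\im\omega w-\im\,(m(s)-1)\,\omega\,\Re w,\qquad s=\|\Re w\|^2 .
\end{equation}
We write $\cD=\cD_0+(m(s)-1)\cD_1$ for the derivative along this field, so that $\cD F=0$. We denote by $\cdot$ the bilinear product on $E_\C$, and take gradients with respect to the real scalar product.

Assume $F(0)=0$, and let $F_d+F_{d+1}+\cdots$, with $F_d\ne0$, be the Taylor series of $F$ on the sector. We will show that
\begin{equation}\label{claim}
F_d\ \text{ is a continuous polynomial in }\|w\|^2\text{ and }\ell .
\end{equation}

\smallskip
$1)$ \emph{If $w$ vanishes on an interval, so does $\nabla F_d(w)$.} Write $m-1=cs^r+O(s^{r+1})$ with $c\ne0$, $r\ge1$. Then $\cD_0F_d=0$ and $\cD_0F_{d+2r}=-cs^r\cD_1F_d$. We integrate the second identity along the linear flow $e^{-\im\omega t}w$, which preserves $F_d$. This shows that $\int_{-T}^T\sigma^r\tau\,dt$ is bounded, uniformly in $T$ and for bounded $w$, where
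$$\sigma(t)=\tfrac12\|w\|^2+\tfrac12\Re\int e^{-2\im\omega t}\,w\cdot w\,d\omega,\qquad
\tau(t)=\tfrac12\Re\int\im\omega\,e^{-2\im\omega t}\,\nabla F_d(w)\cdot w\,d\omega .$$
Let $0\ne w_0\in C_c^\infty(\Omega;E_\C)$ and $y=\nabla F_d(w_0)$, and let $\omega_1\notin\operatorname{supp}w_0$ be a Lebesgue point of $y$. Take $w=w_0+\eps w_1$ with $w_1=\eta^{-1/2}\mathbf 1_{[\omega_1,\omega_1+\eta]}\,e$, where $e\in E_\C$ and $\eta>0$ is small. Then $\sigma=\sigma_0+\eps^2\sigma_1$ and $\tau=\sum\eps^j\tau_j$, with coefficients bounded uniformly in $t$ and $\eta$.

The function $\sigma_0(t)$ differs from the constant $c_0=\frac12\|w_0\|^2$ by an integrable function, so we may replace it by $c_0$. The coefficient of $\eps^3$ then shows that $\int_{-T}^T(c_0\tau_3+r\sigma_1\tau_1)\,dt$ is bounded uniformly in $T$ and $\eta$. Here
$$\tau_1=\tfrac12\Re\int\im\omega\,e^{-2\im\omega t}\big(y\cdot w_1+(\nabla^2F_d(w_0)w_1)\cdot w_0\big)\,d\omega .$$
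Every term of the integrand is the Fourier transform of a measure of bounded mass. These measures are supported at a fixed distance from $0$, and so contribute $O(1)$, except for the one which pairs $y\cdot w_1$ with $\overline{w_1\cdot w_1}$, and its conjugate. Letting $T\to\infty$, Plancherel's theorem gives
$$\eta^{-3/2}\,\Re\int_{\omega_1}^{\omega_1+\eta}\im\omega\,\overline{(e\cdot e)}\;y\cdot e\,d\omega=O(1).$$
Letting $\eta\to0$, we get $\Re\big(\im\,\overline{(e\cdot e)}\,y(\omega_1)\cdot e\big)=0$ for all $e$, so $y(\omega_1)=0$. The assertion follows by density.

\smallskip
$2)$ \emph{Reduction to finitely many modes.} Divide $\Omega$ dyadically into cells of length $\eta$, with normalized indicator functions $\phi_\alpha$. If $\omega_1,\dots,\omega_j$ lie in distinct cells $\alpha_1,\dots,\alpha_j$, let $\Gamma_j^\eta(\omega_1,\dots,\omega_j)(c_1,\dots,c_j)$ be the part of $F_{2j}(\sum c_i\phi_{\alpha_i})$ which is quadratic, over $\R$, in each $c_i\in E_\C$. Otherwise put $\Gamma_j^\eta=0$. These kernels are symmetric, take values in a finite dimensional space, and are bounded uniformly in $\eta$. Along a subsequence they converge weak-$*$, for every $j$, to bounded kernels $\Gamma_j$.

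Let $w=\sum c_\alpha\phi_\alpha$ be a fixed dyadic step function, so that $c_\alpha=O(\eta^{1/2})$. By step~1, no monomial of $F_d(w)$ has degree one in some $c_\alpha$. So each monomial involves $j\le d/2$ cells, and those involving $j$ cells contribute $O(\eta^{d/2-j})$ in total. Hence $d=2p$ is even and
\begin{equation}\label{ker}
F_d(w)=\frac1{p!}\int_{\Omega^p}\Gamma_p(\omega_1,\dots,\omega_p)\big(w(\omega_1),\dots,w(\omega_p)\big)\,d\omega .
\end{equation}
By density this holds for all $w$.

Let $N'=N+p-1$. Let $\cA$ be the algebra of real polynomials in $c_1,\dots,c_{N'}\in E_\C$ which are even in each $c_i$, modulo the monomials of degree $\ge4$ in some $c_i$. For $\omega\in\Omega^{N'}$, the system \eqref{w} with $N'$ modes $c_i$ of frequencies $\omega_i$ defines a derivation $\cD^\omega$ of $\cA$, whose two parts we still denote by $\cD_0,\cD_1$. Set
$$F^\omega=\sum_{S\subset\{1,\dots,N'\},\ |S|\ge p}\Gamma_{|S|}(\omega_S)(c_S)\in\cA .$$
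On the span of the $\phi_{\alpha_i}$, multiplication by the frequency differs by $O(\eta)$ from multiplication by the constants $\omega_i$. Moreover $\cD^\omega$ changes the degree in each $c_i$ by a non-negative even number. So $\cD F=0$ gives $\cD^\omega F^\omega=O(\eta)$ for the approximate kernels, when the cells are distinct. In the limit,
\begin{equation}\label{fin}
\cD^\omega F^\omega=0\qquad\text{for almost every }\omega\in\Omega^{N'}.
\end{equation}

\smallskip
$3)$ \emph{First integrals in $\cA$.} Suppose that $\sum\eps_i\omega_i\ne0$ for all non-zero $\eps\in\{0,\pm1\}^{N'}$. Then the kernel of $\cD_0$ is the subalgebra $\cA^0$ generated by the Hermitian forms $H(c_i)$. The average over the phases of the $c_i$ is a projection $\pr:\cA\to\cA^0$. It is multiplicative, because a product of two quadratic forms in the same $c_i$ vanishes in $\cA$. It is injective on $\ker\cD^\omega$, because the lowest term of a first integral lies in $\cA^0$.

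It also maps $\ker\cD^\omega$ onto $\cA^0$. Indeed $\cA$ is a Poisson algebra, and Birkhoff's procedure gives an automorphism of it taking the energy into $\cA^0$. The procedure respects the action of $O(E)^{N'}$, so the normal form is a polynomial in the $|c_i|^2$. Hence it commutes with $\cA^0$, and $\dim\ker\cD^\omega\ge\dim\cA^0$.

Let $\Xi:\cA^0\to\ker\cD^\omega$ be the inverse isomorphism of algebras. One computes $\Xi P$ degree by degree from
\begin{equation}\label{Xi}
\cD_0\,\Xi P=-(m(s)-1)\,\cD_1\Xi P,\qquad\pr\Xi P=P .
\end{equation}
This shows that every term of $\Xi H(c_i)$ contains $c_i$, and that a term containing only the variables $c_S$ involves only divisors $\sum_{j\in S}\eps_j\omega_j$.

Now fix $\eps_1=\dots=\eps_{N-1}=1$, $\eps_N=-1$, and put $\rho=\sum_{i\le N}\eps_i\omega_i$. Let $\omega$ vary near a point $\omega^*$ at which $\pm\rho$ are the only vanishing divisors. For $i\le N$ restrict to $c_i=z_ie_i$, with $z_i\in\C$ and unit vectors $e_i\in E$. This restriction commutes with $\cD^\omega$ and $\pr$. We claim that, for $i\le N$, the coefficient of $\mathfrak m=z_1^2\cdots z_{N-1}^2\bar z_N^2$ in $\Xi|z_i|^2$ is
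\begin{equation}\label{div}
\kappa\,\eps_i\omega_i/\rho+O(1),\qquad\text{with }\kappa\ne0\text{ independent of }i .
\end{equation}

Only the first $N$ modes matter here, so we set the others to zero. Let $\widetilde\Xi$ be the map $\Xi$ for $\widetilde m=(1+q'(0)s)^{-2}$. Then $\widetilde\Xi|z_i|^2$ is bounded near $\omega^*$. This is clear if $q'(0)=0$. Otherwise, the computation in Section~\ref{S4} shows that \eqref{gen}, with sums in place of integrals, is conserved by the system of modes for $\widetilde m$. Its residues at $\zeta=\omega_j^2$ are first integrals with lowest terms $\omega_j^2|z_j|^2$, and their coefficients are bounded since the $\omega_j^*$ are distinct. So $|z_i|^2$ is a polynomial with bounded coefficients in their projections, and $\widetilde\Xi|z_i|^2$ is the same polynomial in the residues.

Next, $m-\widetilde m=\beta s^{N-1}+O(s^N)$ with $\beta\ne0$. By \eqref{Xi}, $(\Xi-\widetilde\Xi)|z_i|^2$ is homogeneous of degree $2N$ and
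$$\cD_0(\Xi-\widetilde\Xi)|z_i|^2=-\beta s^{N-1}\,\frac{\im\omega_i}2\,(z_i^2-\bar z_i^2),\qquad s=\frac14\sum_j(z_j+\bar z_j)^2 .$$
As $\cD_0\mathfrak m=-2\im\rho\,\mathfrak m$, we get \eqref{div} with $\kappa=4^{-N}(N-1)!\,\beta$.

\smallskip
$4)$ \emph{The small divisor.} By \eqref{fin}, for almost every $\omega$ the kernel $\Gamma_p$ is Hermitian in each variable and $F^\omega=\Xi\pr F^\omega$. Thus $F^\omega$ is a combination, with bounded coefficients, of products $\prod_{i\in S}\Xi H_i(c_i)$ with $|S|\ge p$.

In a non-zero term of such a product, different factors use disjoint sets of variables. The term is bounded near $\omega^*$ unless one factor uses all of $c_1,\dots,c_N$. In that case only the $p-1$ variables $c'=(c_{N+1},\dots,c_{N'})$ are left for the other factors. So $S=\{i,N+1,\dots,N'\}$ with $i\le N$, and the other factors contribute just their lowest terms $H_j(c_j)$. Write $\omega'=(\omega_{N+1},\dots,\omega_{N'})$. By \eqref{div}, the coefficient of $\mathfrak m$ in $F^\omega$ is
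$$\frac\kappa\rho\sum_{i=1}^N\eps_i\,\varphi(\omega_i,e_i)+O(1),\qquad\text{where}\quad\varphi(\omega,e)=\omega\,\Gamma_p(\omega,\omega')(e,c').$$
But $F^\omega$ is bounded. Hence the sum is $O(|\rho|)$ almost everywhere near $\omega^*$.

Fix $\omega'$ outside a null set. Almost every point of the hyperplane $\rho=0$ can serve as $\omega^*$ and has coordinates which are Lebesgue points of $\varphi$. Averaging over small cubes centred at such a point, we obtain
$$\varphi(\omega_1,e_1)+\dots+\varphi(\omega_{N-1},e_{N-1})=\varphi(\omega_1+\dots+\omega_{N-1},e_N)$$
almost everywhere in the simplex $\{\omega_i>1/R,\ \sum_{i<N}\omega_i<R\}$. Applying $\partial_{\omega_1}\partial_{\omega_2}$ in the sense of distributions, we see that $\varphi(\cdot,e_N)$ is affine on $((N-1)/R,R)$. Then $\varphi(\cdot,e_1)$ is affine on $(1/R,R-(N-2)/R)$, with the same slope. These intervals overlap and cover $\Omega$. So $\varphi(\cdot,e)$ is affine on $\Omega$, with slope independent of $e$. Taking all $e_i$ equal and using $N>2$, we see that its constant term is zero.

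Thus $\Gamma_p(\omega,\omega')(e,c')$ depends neither on $\omega$ nor on the real unit vector $e$. By \eqref{ker}, $F_d$ is a continuous polynomial in the Hermitian matrix valued function $w\otimes\bar w\in L^1$. We have just shown that this polynomial is unchanged by adding a real symmetric matrix function whose trace has integral zero. So it depends only on $\int\operatorname{tr}(w\otimes\bar w)\,d\omega=\|w\|^2$ and on $\Im(w\otimes\bar w)=-\omega\ell$. This proves \eqref{claim}.

\smallskip
$5)$ \emph{Conclusion.} Replace $\|w\|^2$ by $I_1=\|w\|^2+O(\|w\|^4)$ in \eqref{claim}. This gives a smooth conservation law on the sector with lowest term $F_d$. Subtracting it from $F$ and iterating, we obtain the first statement of the theorem.

Let $m$ and $F$ be analytic. If $U$ is small and $U_1,U_2\in\ker d\ell(U)$, then also $U_1,U_2\in\ker d\ell(\theta U)$ for $\theta\in\R$. So the analytic function $\theta\mapsto(dF\wedge dI_1)(\theta U)(U_1,U_2)$ has zero Taylor series, and it vanishes at $\theta=1$.

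On radial sectors $\ell=0$, so the Taylor series of $F$ is $\sum a_iI_1^{\,i}$, with $a_i$ independent of $R$. Evaluating it at $(0,\theta v)$ shows that $\sum a_ix^i$ has a positive radius of convergence. By density, $F$ and $\sum a_iI_1^{\,i}$ have the same Taylor series on the radial subspace of $H^k\times H^{k-1}$. Hence they agree there near the origin. \qed

\begin{thebibliography}{99}

\bibitem{BH} P.~Baldi, E.~Haus, \emph{On the normal form of the Kirchhoff equation}, arXiv:2006.01136.

\bibitem{BHMP1} D.~Bambusi, E.~Haus, S.~Marrocco, M.~Procesi, \emph{On the integrability of the Kirchhoff-Pohozaev equation on tori and the classification of its solutions}, arXiv:2609.01891.

\bibitem{BHMP2} D.~Bambusi, E.~Haus, S.~Marrocco, M.~Procesi, \emph{Lax pair for the Kirchhoff-Pohozaev equation}, arXiv:2610.34522.

\bibitem{BM1} C.~Boiti, R.~Manfrin, \emph{A third-order conservation law for the Kirchhoff-Pokhozhaev equation}, arXiv:2512.12380.

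\bibitem{BM} C.~Boiti, R.~Manfrin, \emph{A Kirchhoff equation with infinite conservation laws}, arXiv:2601.03095.

\bibitem{CKV} L.~Campos, R.~Killip, M.~Vi\c san, \emph{Existence and equicontinuity of solutions to the Kirchhoff--Pohozaev wave equation}, arXiv:2608.25047.

\bibitem{N} S.~P.~Novikov, \emph{The periodic problem for the Korteweg--de Vries equation}, Funct. Anal. Appl. \textbf{8} (1974), 236--246.

\bibitem{P} S.~I.~Pokhozhaev, \emph{A quasilinear hyperbolic Kirchhoff equation}, Differ. Uravn. \textbf{21} (1985), 101--108.

\bibitem{ZS} V.~E.~Zakharov, E.~I.~Schulman, \emph{On additional motion invariants of classical Hamiltonian wave systems}, Physica D \textbf{29} (1988), 283--320.

\end{thebibliography}

\end{document}
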